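\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Fourier supports on the moment curve: a short proof]{A short proof of the sharp \texorpdfstring{$L^p$}{Lp} range for Fourier supports on fractal subsets of the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

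\begin{abstract}
Let $0<\alpha\leq 1$, and let $E$ be a subset of the moment curve in $\R^d$ whose $\e$-covering numbers are $O(\e^{-\alpha})$. Duan, Pham and Ryou showed that an $L^p$ function with Fourier support in $E$ vanishes when
\[
1\leq p\leq p_\alpha=\max\Big\{\frac{2d}{\alpha},\ 1+\frac{d(d+1)}{2\alpha}\Big\},
\]
and that $p_\alpha$ cannot be increased. We give short proofs of both statements for every $d\geq 2$, endpoint included. For the first, we split the function at one height in a reproducing formula. For the second, a Whitney decomposition and an affine rescaling reduce matters to phases without stationary points. Apart from basic facts about the Fourier transform, the only result we quote is Khintchine's inequality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

How large must $p$ be for a thin set $E\subset\R^d$ to support the Fourier transform of a nonzero function in $L^p(\R^d)$?

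When $E$ is a $C^1$ manifold of dimension $\alpha<d$, Agranovsky and Narayanan \cite{AN} showed that $p>2d/\alpha$ is necessary. Senthil Raani \cite{Raani} obtained the same condition for fractal sets. On the moment curve
\[
\Gamma_d=\{\gamma(t): 0\leq t\leq 1\},\qquad \gamma(t)=(t,t^2,\dots,t^d),
\]
more is true, and the answer involves the number
\[
D=1+2+\dots+d=\frac{d(d+1)}{2}.
\]
Guo, Iosevich, Zhang and Zorin-Kranich \cite{GIZZ} proved that $p\geq D+1$ is necessary, while every $p>D+1$ occurs by a theorem of Arkhipov, Chubarikov and Karatsuba \cite[Theorem 1.3]{ACK}. Duan, Pham and Ryou \cite{DPR} settled the endpoint and found the sharp range for fractal subsets of $\Gamma_d$. Cao and Pham \cite{CP} have since extended the vanishing statement to sets of finite Hausdorff measure on manifolds of finite type.

The aim of this note is to give a short, self-contained proof of the result of \cite{DPR}, both the vanishing statement and its optimality.

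We write $A\lesssim B$ if $A\leq CB$, where $C$ may depend on $d$, $\alpha$, $p$ and the constant in the covering hypothesis below. Lebesgue measure is denoted by $|\cdot|$ and cardinality by $\#$, and $e(s)=e^{2\pi i s}$. Fourier transforms of $L^p$ functions are taken in the sense of tempered distributions.

\subsection{The sharp range on fractal subsets of the moment curve}
Let $N(E,\e)$ be the least number of balls of radius $\e$ that cover $E$, and put
\begin{equation}\label{eq_palpha}
p_\alpha=\max\Big\{\frac{2d}{\alpha},\ 1+\frac{D}{\alpha}\Big\}
=\begin{cases}
\frac{d^2+d+2\alpha}{2\alpha} & \text{if } d\geq 3,\\[2pt]
\frac{4}{\alpha} & \text{if } d=2.
\end{cases}
\end{equation}
The following are Theorems 1.1 and 1.2 of \cite{DPR}.

\begin{theorem}\label{thm_vanish}
Let $d\geq 2$ and $0<\alpha\leq 1$. Suppose that $E\subseteq\Gamma_d$ satisfies $N(E,\e)\lesssim\e^{-\alpha}$ for $0<\e<1$. If $1\leq p\leq p_\alpha$, then the only $f\in L^p(\R^d)$ with $\spt\widehat f\subseteq E$ is $f\equiv 0$.
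\end{theorem}

\begin{theorem}\label{thm_optimal}
Let $d\geq 2$ and $0<\alpha\leq 1$. There is a nonzero function $f$, belonging to $L^p(\R^d)$ for every $p>p_\alpha$, such that $\spt\widehat f\subseteq\Gamma_d$ and $N(\spt\widehat f,\e)\lesssim\e^{-\alpha}$ for $0<\e<1$.
\end{theorem}

\subsection{Comparison with earlier proofs}
In \cite{DPR}, Theorem \ref{thm_vanish} is derived from Rubio de Francia's inequality and its weighted version when $d\geq 3$, and from \cite{Raani} when $d=2$. The work closest to our proof is \cite{GIZZ} and \cite{CP}. The strategy of writing $f=f*K$, where $\widehat K=1$ near $E$, and estimating $K$ in $L^1$ and $L^2$, is that of \cite{GIZZ}. There $\widehat K$ is a normalized partition of unity on Frenet boxes, and interpolation gives the range below the endpoint. Cao and Pham reach the endpoint by combining bounds for such kernels with an approximation of $f$ by test functions. Their theorem is much more general than Theorem \ref{thm_vanish} for $d\geq 3$, and it gives $p\leq 1+3/\alpha$ on the parabola.

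We keep this strategy and simplify both of its steps. For $d\geq 3$, our cutoff is a sum of exact affine copies of one bump function, so no frames, Taylor estimates or derivative bounds are needed. A single truncation of $f$ then replaces both the interpolation and the approximation. The same truncation handles $d=2$, with the standard isotropic mollification (compare \cite{AN,Raani}) as the cutoff.

The larger saving is in Theorem \ref{thm_optimal}. The only earlier proof that we know is the one in \cite{DPR}, which is also what \cite{CP} cites for optimality on $\Gamma_d$. It divides $\R^d$ into a two-parameter family of regions and estimates their volumes. On each region it combines an oscillatory integral estimate from \cite{ACK} with Hoeffding's inequality. The cases $d=3$ and $d\geq 4$ require different decompositions, and the cases $d=2$ and $\alpha=1$ are quoted from \cite{Ryou} and \cite{ACK}.

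We also use a random Cantor measure, but we decompose the parameter interval instead of $\R^d$. For each polynomial phase, $[0,1]$ splits into dyadic intervals, boundedly many of each length, on which the derivative of the phase has essentially constant size. After rescaling, one integration by parts suffices on each of them, and the volume estimates reduce to a Jacobian. This treats all $d$ and $\alpha$ at once.

The ingredients have precedents. Our dyadic Cantor set is of the type used by Chen \cite{Chen} and by Shmerkin and Suomala \cite{SS}. Estimating its Fourier transform one generation at a time follows these papers and \cite{Ryou,DPR}. Decomposing according to the distance from the zeros of a polynomial is a familiar device; see, for example, \cite{PS,DW}.

\subsection{Outline of the paper}
Section \ref{sec2} contains the proof of Theorem \ref{thm_vanish}, and Section \ref{sec3} that of Theorem \ref{thm_optimal}. They have only the identity \eqref{eq_affine} in common.

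\section{Proof of Theorem \ref{thm_vanish}}\label{sec2}

We regard $\gamma(t)$ as defined for all real $t$. For $a\in\R$ and $r>0$, the binomial theorem gives a lower triangular matrix $L_{a,r}$, with diagonal entries $r,r^2,\dots,r^d$, such that
\begin{equation}\label{eq_affine}
\gamma(a+ru)=\gamma(a)+L_{a,r}\gamma(u)\quad (u\in\R),\qquad \det L_{a,r}=r^D.
\end{equation}
The hypothesis on $E$ enters through the following lemma.

\begin{lemma}\label{lem_cutoff}
Let $E$ be as in Theorem \ref{thm_vanish}. Put $\beta=\alpha$ if $d\geq 3$ and $\beta=\alpha/2$ if $d=2$. For each $0<r<1$ there is a function $\Phi_r\in C_c^\infty(\R^d)$, equal to $1$ on a neighborhood of $E$, whose inverse Fourier transform $K_r$ satisfies
\[
\norm{K_r}_1\lesssim r^{-\beta}\qquad\text{and}\qquad \norm{K_r}_2^2\lesssim r^{\beta(p_\alpha-2)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_vanish} using Lemma \ref{lem_cutoff}]
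Since $\Phi_r\widehat f=\widehat f$, we have $f=f*K_r$. In particular $f$ is bounded, so we may assume that $p=p_\alpha>2$. Fix $\delta>0$ and split $f$ at the height $\lambda=\delta r^\beta$. Then
\[
\norm{f}_\infty\leq\lambda\norm{K_r}_1+\norm{f\one_{\{|f|>\lambda\}}}_2\norm{K_r}_2
\lesssim\delta+\delta^{1-\frac p2}\bigg(\int_{\{|f|>\lambda\}}\lambda^{p-2}|f|^2\,dx\bigg)^{1/2}.
\]
The function $\lambda^{p-2}|f|^2\one_{\{|f|>\lambda\}}$ is at most $|f|^p$ and tends to $0$ pointwise as $r\to0$. By dominated convergence, $\norm{f}_\infty\lesssim\delta$. Since $\delta$ is arbitrary, $f\equiv0$.
\end{proof}

\subsection{Construction of the cutoffs}

\begin{proof}[Proof of Lemma \ref{lem_cutoff} when $d\geq 3$]
Fix a nonnegative $\phi\in C_c^\infty((-1,1))$ with $\sum_{k\in\Z}\phi(u-k)=1$ for all $u$. Fix also $\psi\in C_c^\infty(\R^d)$ with $0\leq\psi\leq1$ and $\psi=1$ near $\gamma([-1,1])$, and let $\chi(\xi)=\phi(\xi_1)\psi(\xi)$.

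Let $S$ be the set of integers $k$ such that $|t/r-k|\leq1$ for some $t$ with $\gamma(t)\in E$. Projecting to the first coordinate gives $\#S\leq5N(E,r)\lesssim r^{-\alpha}$. By \eqref{eq_affine}, the affine map $A_k\xi=L_{kr,r}^{-1}(\xi-\gamma(kr))$ sends $\gamma(t)$ to $\gamma(t/r-k)$, and its first coordinate is $\xi_1/r-k$. Define
\[
\Phi_r(\xi)=\sum_{k\in S}\chi(A_k\xi)=\sum_{k\in S}\phi(\xi_1/r-k)\,\psi(A_k\xi).
\]
Let $\gamma(t)\in E$. For $\xi$ near $\gamma(t)$, only those $k$ with $|t/r-k|\leq1$ contribute to $\sum_{k\in\Z}\phi(\xi_1/r-k)$. These $k$ lie in $S$, and for them $\psi(A_k\xi)=1$. Hence $\Phi_r=1$ near $\gamma(t)$.

Composing $\chi$ with an invertible affine map does not change the $L^1$ norm of its inverse Fourier transform. Therefore $\norm{K_r}_1\lesssim\#S\lesssim r^{-\alpha}$. Since $0\leq\Phi_r\leq1$, Plancherel's theorem gives
\[
\norm{K_r}_2^2\leq\int\Phi_r=\#S\cdot r^D\int\chi\lesssim r^{D-\alpha}=r^{\alpha(p_\alpha-2)}.\qedhere
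\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_cutoff} when $d=2$]
Let $U$ be the $2r$-neighborhood of $E$, so that $|U|\lesssim r^{2-\alpha}$. Let $\rho_r=r^{-2}\rho(\cdot/r)$, where $\rho\geq0$ is a smooth function supported in the unit disc with $\int\rho=1$. Then $\Phi_r=\one_U*\rho_r$ equals $1$ on the $r$-neighborhood of $E$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\norm{K_r}_1\leq\norm{\one_U}_2\norm{\rho_r}_2\lesssim r^{-\alpha/2},\qquad
\norm{K_r}_2^2\leq|U|\lesssim r^{2-\alpha}=r^{\frac\alpha2(p_\alpha-2)}.\qedhere
\]
\end{proof}

\section{Optimality of the exponent \texorpdfstring{$p_\alpha$}{p alpha}}\label{sec3}

For $x\in\R^d$ and a probability measure $\mu$ on $[0,1]$, write
\[
P_x(t)=\langle x,\gamma(t)\rangle\qquad\text{and}\qquad f_\mu(x)=\int e(P_x(t))\,d\mu(t).
\]
Thus $\widehat{f_\mu}$ is the image of $\mu$ under $\gamma$. Dyadic intervals will always be half-open subintervals of $[0,1)$.

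Call a sequence $(N_n)_{n\geq0}$ \emph{admissible} if
\[
N_0=1,\qquad N_{n+1}\in\{N_n,2N_n\},\qquad N_n\geq2^{\alpha n-1}.
\]
Given such a sequence, we choose random families $\cI_n$, each consisting of $N_n$ dyadic intervals of length $2^{-n}$. Start with $\cI_0=\{[0,1)\}$.
\begin{itemize}
\item If $N_{n+1}=2N_n$, then $\cI_{n+1}$ consists of both halves of every $I\in\cI_n$.
\item If $N_{n+1}=N_n$, then $\cI_{n+1}$ consists of one half of every $I\in\cI_n$, selected by a fair coin. All coin tosses are independent.
\end{itemize}
Let $\mu_n$ be the probability measure with density $2^n/N_n$ on the union of $\cI_n$. For $m\geq n$, the measure $\mu_m$ gives mass $1/N_n$ to each $I\in\cI_n$, so the distribution functions of $\mu_m$ and $\mu_n$ differ by at most $1/N_n$. These continuous functions therefore converge uniformly. Hence $\mu_n$ converges weakly to a probability measure $\mu$ without atoms, and $\mu(I)=1/N_n$ for all $I\in\cI_n$. We call $\mu$ the \emph{random Cantor measure} of $(N_n)$.

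\begin{prop}\label{prop_moment}
Let $\mu$ be the random Cantor measure of the admissible sequence $N_n=2^{\lfloor\alpha n\rfloor}$. If $p_\alpha<p<\infty$, then $\EE\norm{f_\mu}_p^p<\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_optimal} using Proposition \ref{prop_moment}]
Almost surely, $f_\mu\in L^p(\R^d)$ for every rational $p>p_\alpha$. Fix such a $\mu$ and let $f=f_\mu$. Since $|f|\leq1$, we have $f\in L^p(\R^d)$ for all $p>p_\alpha$. The function $f$ is continuous and $f(0)=1$. For each $n$, the set $\spt\widehat f$ is covered by the arcs $\gamma(\overline I)$ with $I\in\cI_n$. There are at most $2^{\alpha n}$ of them, each of diameter $\lesssim2^{-n}$. Thus $N(\spt\widehat f,\e)\lesssim\e^{-\alpha}$.
\end{proof}

To prove the proposition, we consider the closed cone
\[
G=\Big\{x\in\R^d:\ \max_{[0,1]}|P_x'|\leq2^d\min_{[0,1]}|P_x'|\Big\},
\]
on which the derivative of the phase has essentially constant size. For a dyadic interval $J=[a,a+r)$, let $T_J$ be the transpose of $L_{a,r}$. By \eqref{eq_affine},
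\begin{equation}\label{eq_phase}
P_x(a+ru)=P_x(a)+P_{T_Jx}(u),\qquad\det T_J=|J|^D.
\end{equation}
The first lemma below estimates $f_\mu$ on $G$. The second reduces every other point to $G$.

\begin{lemma}\label{lem_decay}
Let $\mu$ be the random Cantor measure of an admissible sequence, and let $2\leq p<\infty$. Then
\[
\big(\EE|f_\mu(x)|^p\big)^{1/p}\lesssim(1+|x|)^{-\alpha/2},\qquad x\in G,
\]
with a constant that does not depend on the sequence.
\end{lemma}

\begin{lemma}\label{lem_whitney}
Let $x\neq0$. After finitely many points are removed, $[0,1)$ is a disjoint union of dyadic intervals $J$ satisfying $T_Jx\in G$, with at most $8d$ intervals of each length.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_moment} using Lemmas \ref{lem_decay} and \ref{lem_whitney}]
For $J=[a,a+2^{-k})\in\cI_k$, let $\mu^J$ be the image of $N_k\,\mu|_J$ under $t\mapsto2^k(t-a)$. Conditioned on $\cI_k$, this is the random Cantor measure of the sequence $(N_{k+n}/N_k)_{n\geq0}$. That sequence is admissible because $\lfloor\alpha(k+n)\rfloor-\lfloor\alpha k\rfloor\geq\alpha n-1$. By \eqref{eq_phase},
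\[
\bigg|\int_Je(P_x(t))\,d\mu(t)\bigg|=N_k^{-1}\big|f_{\mu^J}(T_Jx)\big|.
\]
The measure $\mu$ has no atoms, and it gives no mass to a dyadic interval of length $2^{-k}$ that is not in $\cI_k$. So Lemma \ref{lem_whitney} yields, for every $x\neq0$,
\begin{equation}\label{eq_pointwise}
|f_\mu(x)|\leq8d\sum_{k\geq0}g_k(x),\qquad
g_k(x)=N_k^{-1}\max_{J\in\cI_k}\big|(\one_Gf_{\mu^J})(T_Jx)\big|.
\end{equation}
We bound the maximum in $g_k^p$ by the sum over $J$, substitute $y=T_Jx$, and apply Lemma \ref{lem_decay} conditionally on $\cI_k$. This gives
\begin{align*}
\EE\norm{g_k}_p^p
&\leq N_k^{-p}\,2^{kD}\,\EE\sum_{J\in\cI_k}\int_G|f_{\mu^J}(y)|^p\,dy\\
&\lesssim N_k^{1-p}\,2^{kD}\int_{\R^d}(1+|y|)^{-\alpha p/2}\,dy
\ \lesssim\ 2^{-k(\alpha(p-1)-D)}.
\end{align*}
The last integral converges because $p>2d/\alpha$, and the final bound decays geometrically in $k$ because $p>1+D/\alpha$. Applying Minkowski's inequality to \eqref{eq_pointwise}, we obtain
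\[
\big(\EE\norm{f_\mu}_p^p\big)^{1/p}\leq8d\sum_{k\geq0}\big(\EE\norm{g_k}_p^p\big)^{1/p}<\infty.\qedhere
\]
\end{proof}

\begin{remark}
The two exponents in \eqref{eq_palpha} come from two different steps: $2d/\alpha$ from the integral over $G$, and $1+D/\alpha$ from the sum over scales. When $\alpha=1$, no coin is tossed and $\mu$ is Lebesgue measure. The argument then reproves the convergence statement in \cite[Theorem 1.3]{ACK}.
\end{remark}

\subsection{Decay for phases without stationary points}
We use Khintchine's inequality in the following form \cite[Appendix C]{Grafakos}. If $\sigma_1,\dots,\sigma_N$ are independent and uniformly distributed in $\{-1,1\}$, if $c_1,\dots,c_N\in\mathbb C$, and if $2\leq p<\infty$, then
\begin{equation}\label{eq_khintchine}
\bigg(\EE\Big|\sum_i\sigma_ic_i\Big|^p\bigg)^{1/p}\leq C_p\bigg(\sum_i|c_i|^2\bigg)^{1/2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem_decay}]
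Since $|f_\mu|\leq1$, we may assume that $|x|\geq1$. The map $x\mapsto\max_{[0,1]}|P_x'|$ is a norm on $\R^d$, so $x\in G$ implies $|P_x'|\gtrsim|x|$ on $[0,1]$. Also $|P_x''|\lesssim|x|$ there. The trivial bound and one integration by parts give
\begin{equation}\label{eq_parts}
\bigg|\int_Ie(P_x(t))\,dt\bigg|\lesssim\min\{|I|,|x|^{-1}\}
\end{equation}
for every interval $I\subseteq[0,1]$. In particular, $|f_{\mu_0}(x)|\lesssim|x|^{-1}$.

If $N_{n+1}=2N_n$, then $\mu_{n+1}=\mu_n$. Otherwise, writing $I_-$ and $I_+$ for the halves of $I$, we have
\[
f_{\mu_{n+1}}(x)-f_{\mu_n}(x)=\frac{2^n}{N_n}\sum_{I\in\cI_n}\sigma_I\bigg(\int_{I_+}e(P_x(t))\,dt-\int_{I_-}e(P_x(t))\,dt\bigg),
\]
where $\sigma_I=\pm1$ if $I_\pm$ is the half that is kept. Conditioned on $\cI_n$, these signs are independent and uniform. Hence \eqref{eq_khintchine} and \eqref{eq_parts} give
\[
\big(\EE|f_{\mu_{n+1}}(x)-f_{\mu_n}(x)|^p\big)^{1/p}
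\lesssim\frac{2^n}{N_n^{1/2}}\min\{2^{-n},|x|^{-1}\}
\lesssim2^{-\alpha n/2}\min\Big\{1,\frac{2^n}{|x|}\Big\}.
\]
Since $f_{\mu_n}(x)\to f_\mu(x)$ boundedly and $0<\alpha/2<1$, summing over $n$ yields
\[
\big(\EE|f_\mu(x)|^p\big)^{1/p}\lesssim\frac1{|x|}+\sum_{1\leq2^n\leq|x|}\frac{2^{(1-\alpha/2)n}}{|x|}+\sum_{2^n>|x|}2^{-\alpha n/2}\lesssim|x|^{-\alpha/2}.\qedhere
\]
\end{proof}

\subsection{The Whitney decomposition}

\begin{proof}[Proof of Lemma \ref{lem_whitney}]
Let $Z\subset\mathbb C$ be the set of zeros of $P_x'$, which is a nonzero polynomial of degree less than $d$. Call a dyadic interval $J$ \emph{good} if $\dist(J,Z)\geq|J|$, with $\dist(J,\emptyset)=\infty$. Every point of $[0,1)\setminus Z$ lies in a good interval, so the maximal good intervals partition this set.

Let $J$ be good. For $s,t\in\overline J$ and $z\in Z$, we have
\[
|s-z|\leq|t-z|+|J|\leq2|t-z|.
\]
Factoring $P_x'$, we obtain $|P_x'(s)|\leq2^d|P_x'(t)|$. By \eqref{eq_phase}, this says that $T_Jx\in G$.

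Finally, let $J\neq[0,1)$ be a maximal good interval of length $r$. Its parent is not good, so it comes within $2r$ of some $z\in Z$. Hence $J\subset(\operatorname{Re}z-4r,\operatorname{Re}z+4r)$. Each zero therefore accounts for at most $8$ maximal good intervals of length $r$, and there are fewer than $d$ zeros.
\end{proof}

\end{document}
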